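\documentclass[11pt]{article}
\usepackage[a4paper, margin=3.2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Rp}{\mathcal{R}_p}
\newcommand{\Sk}[1]{\mathcal{S}_p^{(#1)}}
\newcommand{\Oalg}{\mathcal{O}}
\def\osb{[\![}
\def\csb{]\!]}
\def\orb{(\!(}
\def\crb{)\!)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{A Short Solution of Abel's Problem in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"urnsinn, Hauser and Kawanoue proved that a differential equation $y'=ay$, with $a\in\F_p\osb x\csb$ algebraic, is solved by an infinite product of algebraic series in $x$ and formal iterated logarithms $z_1,z_2,\ldots$ We give an elementary proof of about one page. A single Artin--Schreier equation reduces the problem to an Euler equation, which is then solved by a telescoping product. The method extends to regular singular equations of any order with local exponents in $\F_p$, and thereby answers a question of the same authors.
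\end{abstract}

\section{Introduction}

Abel's problem on logarithmic integrals is to decide, for an algebraic function $a$, whether the equation
\[y'=ay\]
has a non-zero algebraic solution. Over the complex numbers, a decision procedure is due to Risch \cite{Ris70}. In characteristic $p$ the question has to be posed differently, since already $y'=y$ has no non-zero solution in $\F_p\orb x\crb$.

Building on work of Honda \cite{Hon81} and Dwork \cite{Dwo90}, F\"urnsinn and Hauser \cite{FH23} found the missing solutions in the field $\Rp=\F_p(z_1,z_2,\ldots)\orb x\crb$. It carries the $x$-adically continuous derivation $\partial$ with
\[x'=1,\qquad z_1'=\frac1x,\qquad z_{k+1}'=\frac{z_k'}{z_k}\quad (k\geq1),\]
so that $z_k$ plays the part of the $k$-fold iterated logarithm of $x$. We write $z=(z_1,z_2,\ldots)$. The \emph{projection} $\pi_k(y)$ of a series $y\in\F_p[z]\osb x\csb$ is obtained by setting $z_j=0$ for all $j>k$. A series in $\F_p[z_1,\ldots,z_k]\osb x\csb$ is called \emph{algebraic} if it is algebraic over $\F_p(x,z_1,\ldots,z_k)$. Finally, put
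\[u_0=x,\qquad u_k=u_{k-1}^pz_k=x^{p^k}z_1^{p^{k-1}}\cdots z_{k-1}^pz_k,\]
and let $\Sk{k}=\F_p\osb u_0,\ldots,u_k\csb$, a closed subring of $\F_p[z_1,\ldots,z_k]\osb x\csb$.

The purpose of this note is to give a short proof of the main result of F\"urnsinn, Hauser and Kawanoue \cite[Thm.~5.1]{FHK24}.

\begin{thm}\label{thm:main}
Let $a\in\F_p\osb x\csb$ be algebraic. There are algebraic series $h_k\in1+u_k\Sk{k}$, $k\geq0$, such that
\[y=\prod_{k=0}^\infty h_k\]
solves $y'=ay$. In particular, every projection $\pi_k(y)=h_0\cdots h_k$ is algebraic.
\end{thm}

In \cite{FHK24} the equation is assumed to be regular singular with local exponent $0$, which means precisely that $a$ has no pole. The statement contains Theorems 1.2 and 1.3 of that paper.

The only earlier proof we know of is the original one. It computes high derivatives of monomials in the $z_i$, constructs an exponential function, develops a theory of $p^k$-curvatures with an extension of Cartier's Lemma, and applies the implicit function theorem once for each factor. None of this is needed below. We show that the solution has the shape familiar from characteristic $0$,
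\[y=h_0\cdot\text{``}x^\lambda\text{''},\]
where the exponent $\lambda$ is now a series in $x^p$. Both $h_0$ and $\lambda$ are given by closed formulas in $\F_p\osb x\csb$, and the same formulas, applied to $y'=y$, produce all the factors of ``$x^\lambda$''.

Two ideas are taken from \cite{FHK24}. One is to modify the operator so that its $p$-curvature vanishes (Lemma 5.6 there). The other is the telescoping product, used there for $y'=y$ (Theorem 3.5). Our contribution is to make the modification explicit and to observe that it is only needed before any $z_i$ appears. The linearity of the $p$-curvature and the use of a projector to find solutions come from the classical proof of Cartier's theorem \cite[\S5]{Kat70}. Related formal normal forms of logarithmic connections are given in \cite[Lem.~4.2]{LS21}, and the Artin--Schreier relation between residue and $p$-curvature is well known, see \cite[\S2.3.6]{dCZ25}. No result of these papers is used in the proofs.

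\paragraph{Structure of the paper.}
Section~\ref{sec:reduction} reduces $y'=ay$ to an Euler equation $xy'=\lambda y$. Section~\ref{sec:product} solves the latter and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:higher} is a complement: it applies the method to equations of higher order and settles Problem 1.1 of \cite{FHK24}.

\section{Reduction to an Euler Equation}\label{sec:reduction}

We first recall two standard properties of algebraic series.

\begin{lem}\label{lem:alg}
Let $f\in\F_p\osb x\csb$ be algebraic. Then $f'$ is algebraic, and so is $f(t)$ for every algebraic $t\in x\F_p[z_1,\ldots,z_k]\osb x\csb$.
\end{lem}

\begin{proof}
Let $P\in\F_p[x,Y]$ be irreducible with $P(x,f)=0$. Then $P_x(x,f)+P_Y(x,f)f'=0$. If $P_Y(x,f)$ were zero, $P$ would divide both of its partial derivatives. These would then vanish, and $P$ would be a $p$th power. Hence $f'\in\F_p(x,f)$. For the second claim we may assume $t\neq0$. Then $t$ is transcendental over $\F_p$, so $f(t)$ is a root of the non-zero polynomial $P(t,Y)$.
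\end{proof}

Write $\sigma(t)=t+t^p+t^{p^2}+\cdots$, so that $\sigma(t)-\sigma(t)^p=t$. We will use that $(A+B)^p=A^p+B^p$ for commuting $\F_p$-linear operators $A$ and $B$.

\begin{prop}\label{prop:reduction}
Let $b\in x\F_p\osb x\csb$ be algebraic. There are algebraic series $h\in1+x\F_p\osb x\csb$ and $\lambda\in x^p\F_p\osb x^p\csb$ such that
\[xh'=(b-\lambda)h.\]
\end{prop}

\begin{proof}
The operator $D=x\partial-b$ maps $\F_p\osb x\csb$ into $x\F_p\osb x\csb$ and, by Lemma~\ref{lem:alg}, preserves algebraicity. From $D\circ x=x\circ(D+1)$ and $(D+1)^p-(D+1)=D^p-D$ we see that $D^p-D$ commutes with multiplication by $x$. By continuity, it is therefore multiplication by the algebraic series
\[\psi=(D^p-D)(1)\in x\F_p\osb x\csb.\]
It also commutes with $D$, so $\psi'=0$, that is, $\psi\in x^p\F_p\osb x^p\csb$.

Set $\lambda=\sigma(\psi)\in x^p\F_p\osb x^p\csb$. This series is algebraic, because $\lambda-\lambda^p=\psi$, and it commutes with $D$. Hence $N=D+\lambda$ satisfies
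\[N^p-N=\psi+\lambda^p-\lambda=0.\]
So the algebraic series $h=1-N^{p-1}(1)\in1+x\F_p\osb x\csb$ satisfies $Nh=0$, which is the asserted equation.
\end{proof}

The substitution $y=hg$ thus turns $xy'=by$ into the Euler equation $xg'=\lambda g$.

\section{The Product Formula for Equations of Order 1}\label{sec:product}

Apply Proposition~\ref{prop:reduction} to $b=x$. This gives algebraic series $E\in1+x\F_p\osb x\csb$ and $\mu\in x^p\F_p\osb x^p\csb$ with
\begin{equation}\label{eq:E}
xE'=(x-\mu)E.
\end{equation}
These two series suffice to solve the Euler equation.

\begin{prop}\label{prop:euler}
Let $\lambda\in x^p\F_p\osb x^p\csb$ be algebraic, and define
\[t_1=\lambda z_1,\qquad t_{k+1}=\mu(t_k)\,z_{k+1},\qquad h_k=E(t_k)\qquad(k\geq1).\]
Then each $h_k$ is algebraic and lies in $1+u_k\Sk{k}$, and $g=\prod_{k\geq1}h_k$ solves $xg'=\lambda g$.
\end{prop}

\begin{proof}
The series $t_1$ is algebraic and lies in $u_1\Sk{1}$. If $t_k\in u_k\Sk{k}$ is algebraic, then $\mu(t_k)\in u_k^p\Sk{k}$ and $E(t_k)\in1+u_k\Sk{k}$ are algebraic by Lemma~\ref{lem:alg}, and so is $t_{k+1}\in u_{k+1}\Sk{k+1}$. The first assertion follows by induction.

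The series $\lambda$ and $\mu(t_k)$ have derivative zero, being $p$th powers. Therefore
\[t_1'=\frac{\lambda}{x},\qquad t_k'=t_k\frac{z_k'}{z_k}=t_kz_{k+1}',\qquad t_{k+1}'=\mu(t_k)z_{k+1}'.\]
The chain rule and \eqref{eq:E} now give
\[h_k'=t_kE'(t_k)\,z_{k+1}'=\bigl(t_k-\mu(t_k)\bigr)z_{k+1}'\,h_k=(t_k'-t_{k+1}')\,h_k.\]
Adding logarithmic derivatives, we obtain
\[(h_1\cdots h_k)'=\Bigl(\frac\lambda x-t_{k+1}'\Bigr)\,h_1\cdots h_k.\]
Since $t_k$ has order at least $p^k$ in $x$, we have $h_k\to1$ and $t_k'\to0$. So the product converges, and $xg'=\lambda g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:reduction}, applied to $b=xa$, yields algebraic series $h_0\in1+u_0\Sk{0}$ and $\lambda$ with $xh_0'/h_0=xa-\lambda$. For this $\lambda$, take $h_1,h_2,\ldots$ and $g$ from Proposition~\ref{prop:euler}. Then $y=h_0g$ satisfies $xy'/y=(xa-\lambda)+\lambda=xa$. For $j>k$ the monomial $u_j$ is divisible by $z_j$, so $\pi_k(h_j)=1$. Hence $\pi_k(y)=h_0\cdots h_k$.
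\end{proof}

\begin{ex}\label{ex:E}
The proof did not require $E$ and $\mu$ to be computed, but this is easily done. For $D=x\partial-x$, the series $\psi=(D^p-D)(1)$ is a polynomial with leading term $-x^p$. As it lies in $x^p\F_p\osb x^p\csb$, it equals $-x^p$. Writing $\sigma=\sigma(x)$, we get
\[\mu=-\sigma^p,\qquad E=1-(x\partial-\sigma)^{p-1}(1).\]
Because $x\sigma'=x=\sigma-\sigma^p$, the series $E$ is a polynomial in $\sigma$ over $\F_p$. For instance, $E=1+\sigma$ for $p=2$, and $E=1+\sigma-\sigma^2-\sigma^3$ for $p=3$. Equation \eqref{eq:E} becomes $xE'/E=\sigma$, the identity established for the series $H(\sigma(x))$ in \cite[Lem.~3.3]{FHK24}.
\end{ex}

\section{Equations of Higher Order}\label{sec:higher}

Let $\theta=x\partial$, and let $\Oalg$ be the ring of algebraic series in $\F_p\osb x\csb$. Up to a left factor, an operator with algebraic coefficients and a regular singularity at $0$ has the form
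\[L=\theta^n+c_{n-1}\theta^{n-1}+\cdots+c_0,\qquad c_j\in\Oalg.\]
Its local exponents are the roots of $s^n+c_{n-1}(0)s^{n-1}+\cdots+c_0(0)$. As in \cite{FHK24}, we assume that they lie in $\F_p$. The following theorem answers Problem 1.1 of that paper.

\begin{thm}\label{thm:higher}
The equation $Ly=0$ has a basis of solutions $y_1,\ldots,y_n\in\F_p[z]\osb x\csb$ over the constants of $\Rp$ such that all projections $\pi_k(y_i)$ are algebraic.
\end{thm}

The exponent $\lambda$ will now be a matrix, and we need one more lemma.

\begin{lem}\label{lem:matrix}
Let $T$ be a square matrix with algebraic entries in $\F_p[z_1,\ldots,z_k]\osb x\csb$ such that $T^m\to0$ as $m\to\infty$. Then $\sigma(T)$ has algebraic entries.
\end{lem}

\begin{proof}
Adjoin the eigenvalues of $T$ to $\Rp$. The resulting field is complete for the extension of the $x$-adic valuation. After conjugation by a matrix with algebraic entries, $T=\Delta+U$ is in Jordan form, with $\Delta$ diagonal, $U$ nilpotent with entries in $\F_p$, and $\Delta U=U\Delta$. Every eigenvalue $\tau$ is algebraic and satisfies $\tau^m\to0$. So $\sigma(\tau)$ converges, and it is algebraic because $\sigma(\tau)-\sigma(\tau)^p=\tau$. Now $\sigma(T)=\sigma(\Delta)+\sigma(U)$, and $\sigma(U)$ is a finite sum.
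\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
For $Y=(y,\theta y,\ldots,\theta^{n-1}y)^\top$ the equation reads $DY=0$, where $D=\theta-B$ and $B$ is the companion matrix. The eigenvalues of $B(0)$ are the local exponents.

As in Proposition~\ref{prop:reduction}, the operator $D^p-D$ acts on $\F_p\osb x\csb^n$ as a matrix $\Psi$ over $\Oalg$ that commutes with $D$. The matrix $\Psi(0)=B(0)-B(0)^p$ is nilpotent, since the local exponents lie in $\F_p$. So $\Lambda=\sigma(\Psi)$ converges, commutes with $D$, and satisfies $\Lambda^m\to0$. By Lemma~\ref{lem:matrix} its entries lie in $\Oalg$. The operator $N=D+\Lambda$ on $\Oalg^n$ again satisfies $N^p=N$, so $\Oalg^n$ is the sum of its eigenspaces for the eigenvalues $j=0,\ldots,p-1$. If $Nv=jv$, then $N(x^{p-j}v)=0$. Consequently there is a basis $v_1,\ldots,v_n\in\Oalg^n$ of $\F_p\orb x\crb^n$ with
\[Dv_i=-\Lambda v_i.\]

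Next, apply Proposition~\ref{prop:euler} with $\lambda=x^p$. The $t_k$ are then series in $x^p$, so $g=\sum_{m\geq0}f_mx^{pm}$ with $f_m\in\F_p[z]$ and $f_0=1$. Since $\theta$ preserves $\F_p(z)$, the equation $\theta g=x^pg$ says that $\theta f_m=f_{m-1}$ for $m\geq1$. Substituting $\Lambda$ for $x^p$ gives the matrix
\[G=\sum_{m\geq0}f_m\Lambda^m=\prod_{k\geq1}E(T_k),\qquad T_1=z_1\Lambda,\quad T_{k+1}=z_{k+1}\,\mu(T_k),\]
over $\F_p[z]\osb x\csb$. It is unipotent modulo $x$, hence invertible. By the Leibniz rule,
\[D(Gv_i)=\sum_{m\geq1}f_{m-1}\Lambda^mv_i-\sum_{m\geq0}f_m\Lambda^{m+1}v_i=0.\]
Thus the vectors $Gv_i$ are the columns of a fundamental matrix, and their first entries $y_i$ form a basis of solutions of $Ly=0$.

Finally, $T_j$ is divisible by $z_j$, so
\[\pi_k(Gv_i)=E(T_1)\cdots E(T_k)\,v_i.\]
Each $T_j$ is a power series in $\Lambda$ without constant term, so its powers tend to $0$. By Example~\ref{ex:E}, both $E$ and $\mu$ are polynomials in $\sigma$. Lemma~\ref{lem:matrix} and induction on $j$ now show that all $T_j$ and $E(T_j)$ have algebraic entries. Hence every $\pi_k(y_i)$ is algebraic.
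\end{proof}

\begin{thebibliography}{FHK24}

\bibitem[dCZ25]{dCZ25} M.~A. de Cataldo and S. Zhang, \emph{Logarithmic non-abelian Hodge theory for curves in prime characteristic}, arXiv:2501.09850 (2025).

\bibitem[Dwo90]{Dwo90} B. Dwork, \emph{Differential operators with nilpotent $p$-curvature}, Amer. J. Math. \textbf{112} (1990), 749--786.

\bibitem[FH23]{FH23} F. F\"urnsinn and H. Hauser, \emph{Fuchs' theorem on linear differential equations in arbitrary characteristic}, arXiv:2307.01712 (2023).

\bibitem[FHK24]{FHK24} F. F\"urnsinn, H. Hauser and H. Kawanoue, \emph{On Abel's problem about logarithmic integrals in positive characteristic}, arXiv:2401.14154 (2024).

\bibitem[Hon81]{Hon81} T. Honda, \emph{Algebraic differential equations}, Symposia Mathematica XXIV, Academic Press, 1981, 169--204.

\bibitem[Kat70]{Kat70} N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

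\bibitem[LS21]{LS21} M. Li and H. Sun, \emph{Tame parahoric nonabelian Hodge correspondence in positive characteristic over algebraic curves}, arXiv:2109.00850 (2021).

\bibitem[Ris70]{Ris70} R.~H. Risch, \emph{The solution of the problem of integration in finite terms}, Bull. Amer. Math. Soc. \textbf{76} (1970), 605--608.

\end{thebibliography}

\end{document}
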